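# A short proof that non-abelian right-angled Artin groups have property $R_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a finitely generated group maps onto the free group of rank two, then each of its automorphisms has infinitely many twisted conjugacy classes. The proof is self-contained and uses only linear algebra and the orbit–stabiliser theorem. The main theorem of Dekimpe and Senden on right-angled Artin groups is a special case. So is their full conjecture, first proved by Witdouck. The result extends at once to all finitely generated large groups.

## 1. Introduction

Let $\varphi$ be an automorphism of a group $G$. The *Reidemeister number* $R(\varphi)$ is the number of orbits of the twisted conjugation action
$$g\cdot h=g\,h\,\varphi(g)^{-1}$$
of $G$ on itself. The group has *property $R_\infty$* if $R(\varphi)=\infty$ for every $\varphi\in\operatorname{Aut}(G)$.

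The right-angled Artin group $A_\Gamma$ of a finite simple graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. We write $F_2$ for the free group of rank two.

### Known results

Let $\Gamma$ be non-complete. The main theorem of Dekimpe and Senden [DS, Theorem 3.3.3] states that $R(\varphi)=\infty$ for every $\varphi$ in the subgroup of $\operatorname{Aut}(A_\Gamma)$ generated by graph automorphisms, inversions and partial conjugations. Their proof uses Lyndon bases of the lower central factors, a normal form for signed permutations, and an analysis of five cases. They conjectured that $A_\Gamma$ has property $R_\infty$, and proved this for several classes of graphs.

I know of two proofs of the conjecture.

* Witdouck [W] proved it first. He uses the identification of the graded Lie algebra of $A_\Gamma$, a description of its graded automorphism group, and the structure theory of linear algebraic groups.
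* Fournier-Facio, Iveson, Martino, Sgobbi and Wong [FIMSW, Corollary 8.1.6] recover it, among many other results, from the existence of Aut-invariant quasimorphisms. Their deduction is short, but the existence theorem [FW] rests on the acylindrical hyperbolicity of automorphism groups.

Recently Soroko [S] gave a short proof that $R(\varphi)=\infty$ for length-preserving automorphisms of nonspherical Artin groups, using the Davis complex and theorems on Coxeter groups. For $A_\Gamma$ this covers products of graph automorphisms and inversions, but not general partial conjugations.

### What is new

**Theorem A.** *Every finitely generated group that maps onto $F_2$ has property $R_\infty$.*

The kernel of the surjection is not assumed to be invariant under any automorphism. To my knowledge Theorem A is new.

**Corollary B.** *If $\Gamma$ is a finite non-complete graph, then $R(\varphi)=\infty$ for every $\varphi\in\operatorname{Aut}(A_\Gamma)$.*

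*Proof.* Send two non-adjacent vertices to a basis of $F_2$, and all other vertices to $1$. This respects the relations, so $A_\Gamma$ maps onto $F_2$. ∎

Corollary B contains the main theorem of [DS], their conjecture, and hence every case of the conjecture treated there. The two sentences of its proof are our only use of the graph. We need no generators for $\operatorname{Aut}(A_\Gamma)$, no knowledge of the lower central factors, no geometry and no case distinction.

The idea is to prove that $R(\varphi)\ge p$ for every prime $p$. For this, one non-trivial fixed point in a finite $p$-quotient is enough. Such a fixed point is easy to find, because in characteristic $p$ the eigenvalues of $\varphi$ on the abelianisation are roots of unity.

The ingredients are classical, and everything we use is proved below. The substitution $a\mapsto 1+X$, $b\mapsto 1+Y$ and the passage from group commutators to ring commutators are due to Magnus [M]. Extending scalars and taking brackets of eigenvectors is a standard method in the study of fixed-point-free automorphisms; see Higman [H]. Looking for the eigenvalue $1$ on commutators is also the strategy of [DG, DS, W], in characteristic zero. The use of fixed points in finite quotients to bound Reidemeister numbers appears in Jabara [J].

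## 2. Proof of Theorem A

**Lemma.** *If an automorphism $\psi$ of a finite $p$-group $Q$ fixes a non-trivial element, then $R(\psi)\ge p$.*

*Proof.* Under twisted conjugation, the stabiliser of $1$ is the group of fixed points of $\psi$. It is non-trivial, so the orbit of $1$ is not all of $Q$. Hence no orbit is all of $Q$. Orbit sizes divide $|Q|$, so each orbit has at most $|Q|/p$ elements. ∎

Now let $G$ be a finitely generated group that maps onto $F_2$, and let $\varphi\in\operatorname{Aut}(G)$. Fix a prime $p$. It suffices to show that $R(\varphi)\ge p$.

Let $k$ be an algebraic closure of $\mathbb F_p$. Let $I$ be the augmentation ideal of the group algebra $kG$, that is, the span of the elements $g-1$ with $g\in G$. Then $\varphi$ extends to a $k$-algebra automorphism of $kG$ that preserves each power of $I$. We write $\varphi$ for all the induced maps, and $[u,v]=uv-vu$.

### Step 1. A power of $\varphi$ is diagonalisable on $V=I/I^2$

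Let $\bar g\in V$ be the class of $g-1$. Since
$$gh-1=(g-1)+(h-1)+(g-1)(h-1),$$
the map $g\mapsto\bar g$ is a homomorphism from $G$ to $(V,+)$. Its image is a finitely generated abelian group killed by $p$, so it is finite. This image spans $V$ and is permuted by $\varphi$. Hence $\varphi$ has finite order on $V$.

Write this order as $qm$, where $q$ is a power of $p$ (possibly $1$) and $p\nmid m$. The polynomial $t^m-1$ has distinct roots in $k$. Therefore $V$ has a basis of eigenvectors of $\varphi^q$, and their eigenvalues are $m$-th roots of unity.

### Step 2. A non-zero bracket is fixed by $\varphi^q$

Put $n=2m$ and $W=I^n/I^{n+1}$. Taking iterated brackets of representatives gives a well-defined multilinear, $\varphi$-equivariant map
$$\beta\colon V^n\to W,\qquad \beta(v_1,\dots,v_n)=[v_1,[v_2,\dots,[v_{n-1},v_n]\dots]].$$

Let $T$ be the $k$-algebra of polynomials in two non-commuting variables $X,Y$, modulo all words of length greater than $n$. Let $J\subset T$ be the ideal generated by $X$ and $Y$. Send a basis of $F_2$ to the units $1+X$ and $1+Y$, compose with $G\twoheadrightarrow F_2$, and extend linearly. The resulting algebra homomorphism $kG\to T$ maps $I$ into $J$, and the image of $I$ contains $X$ and $Y$. So it induces linear maps
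$$V\twoheadrightarrow J/J^2\cong kX\oplus kY\qquad\text{and}\qquad W\to J^n .$$

The first map is onto. Hence the eigenbasis from Step 1 contains two vectors $x,y$ whose images $\xi,\eta$ form a basis of $kX\oplus kY$. Let $\lambda,\mu$ be their eigenvalues, and set
$$w=\beta(\underbrace{x,\dots,x}_{m-1},\underbrace{y,\dots,y}_{m},x)\in W .$$
Each of $x$ and $y$ occurs $m$ times, so
$$\varphi^q(w)=\lambda^m\mu^m\,w=w .$$

To see that $w\ne0$, consider its image in $J^n$, which is the same bracket in $\xi$ and $\eta$. The words of length $n$ in $\xi,\eta$ form a basis of $J^n$. When the bracket is expanded, the word $\eta^m\xi^m$ arises exactly once: every $\eta$ must be placed on the left, and each of the $m-1$ outer $\xi$'s on the right. Its coefficient is therefore $\pm1$, so $w\neq0$.

In characteristic $p$ we have $(\varphi-1)^q=\varphi^q-1$. Thus
$$w\ne0\qquad\text{and}\qquad(\varphi-1)^q\,w=0. \tag{1}$$

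### Step 3. A fixed point in a finite $p$-quotient

Let $Q$ be the image of $G$ in the algebra $A=kG/I^{n+1}$. Then $\varphi$ induces an automorphism $\varphi_Q$ of $Q$.

The group $Q$ is a finite $p$-group. Indeed, let $S$ be a finite generating set of $G$, and let $N\subset A$ be the $\mathbb F_p$-span of the non-empty products of elements $s-1$ with $s\in S$. Products of more than $n$ factors vanish, so $N$ is a finite nilpotent ring of $p$-power order. Hence $1+N$ is a finite $p$-group, and it contains $Q$.

View $W$ as a subspace of $A$, and put
$$Z=\{z\in W: 1+z\in Q\}.$$
For $z,z'\in W$ we have $(1+z)(1+z')=1+z+z'$. So $Z$ is a finite, $\varphi$-invariant additive subgroup of $W$. Let $U$ be its $k$-span.

We claim that $w\in U$. For $g,h\in G$ write $(g,h)=ghg^{-1}h^{-1}$. If $h-1\in I^j$, then
$$(g,h)-1=[g-1,h-1]\,g^{-1}h^{-1}\equiv[g-1,h-1]\pmod{I^{j+2}}.$$
By induction, the commutator $(g_1,(g_2,\dots,(g_{n-1},g_n)\dots))$ has image $1+\beta(\bar g_1,\dots,\bar g_n)$ in $Q$. So $\beta(\bar g_1,\dots,\bar g_n)\in Z$ for all $g_1,\dots,g_n\in G$. The elements $\bar g$ span $V$ and $\beta$ is multilinear, so all values of $\beta$ lie in $U$. This proves the claim.

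Suppose that $\varphi-1$ were injective on the finite group $Z$. It would then be surjective on $Z$, hence surjective on the finite-dimensional space $U$, and hence injective on $U$. This contradicts (1).

So $\varphi$ fixes some non-zero $z\in Z$, and $\varphi_Q$ fixes the non-trivial element $1+z$ of $Q$. The quotient map $G\to Q$ induces a surjection on twisted conjugacy classes, and the Lemma gives
$$R(\varphi)\ge R(\varphi_Q)\ge p .$$
Since $p$ was arbitrary, $R(\varphi)=\infty$. ∎

## 3. Further consequences

Nothing in this section is needed for Corollary B. A group is *large* if some subgroup of finite index maps onto $F_2$.

**Corollary C.** *Every finitely generated large group has property $R_\infty$.*

*Proof.* We use the standard passage to a characteristic subgroup. Suppose that $H\le G$ has finite index $d$ and maps onto $F_2$. Let $K$ be the intersection of the finitely many subgroups of index $d$ in $G$. Then $K$ is characteristic, of finite index, and finitely generated. Its image in $F_2$ has finite index, so it is free of rank at least two. Thus $K$ maps onto $F_2$.

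Let $\varphi\in\operatorname{Aut}(G)$. By Theorem A, $R(\varphi|_K)=\infty$. Under twisted conjugation, each $G$-orbit in $G$ is a union of at most $[G:K]$ orbits of $K$. Hence $R(\varphi|_K)\le[G:K]\,R(\varphi)$, and so $R(\varphi)=\infty$. ∎

For example, the following groups have property $R_\infty$.

1. Finitely generated non-abelian subgroups of right-angled Artin groups. These map onto $F_2$, by Antolín and Minasyan [AM].
2. Groups with a finite presentation having at least two more generators than relators. These are large, by Baumslag and Pride [BP].
3. All infinite finitely generated Coxeter groups. Those that are not virtually abelian are large, by Margulis and Vinberg [MV]. The infinite virtually abelian ones have property $R_\infty$ by Soroko [S, Corollary 4].

**Remarks.** Finite generation cannot be dropped from Theorem A. The shift on the unrestricted product $\prod_{\mathbb Z}F_2$ has Reidemeister number $1$, because the equations $g_ig_{i+1}^{-1}=h_i$ can always be solved recursively.

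The Lie-theoretic proofs in [DS] and [W] also bound the class of a nilpotent quotient of $A_\Gamma$ on which the Reidemeister number is already infinite. Our quotient $Q$ depends on $p$, and we make no claim about that separate question.
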